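\documentclass[12pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amssymb}
\def\Rr{{\mathbb R}}
\def\Ac{{\mathcal{A}}}
\def\Mc{{\mathcal{M}}}
\def\Pc{{\mathcal{P}}}
\def\Sc{{\mathcal{S}}}
\def\dist{\operatorname{dist}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Monetary Utility Functions on $C_b(X)$: a Short Proof]
{A Short Proof of the Representation of Monetary Utility Functions
on $C_b(X)$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Delbaen's theorem that, on a Polish space,
monetary utility functions with the Fatou property are represented by
sigma additive probabilities. The measures are obtained from a single
application of the Hahn--Banach theorem to a perturbed utility function.
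\end{abstract}
\maketitle

\section{Notation and Earlier Work}

Throughout, $X$ is a nonempty Polish space and $d$ is a complete metric
for its topology. Replacing $d$ by $\min(d,1)$, we assume $d\le 1$. We
write $C_b(X)$ for the bounded continuous real functions on $X$ and
$\Vert\cdot\Vert$ for the supremum norm. Inequalities between functions
and monotone limits of functions are meant pointwise. The set $\Pc(X)$ of
sigma additive Borel probabilities on $X$ carries the weak$^*$ topology,
generated by the maps $\mu\mapsto\mu(f)=\int f\,d\mu$, $f\in C_b(X)$.

\begin{definition}
A concave monetary utility function is a map $u\colon C_b(X)\to\Rr$ such
that
\begin{enumerate}
\item $u$ is concave,
\item $u(f)\ge 0$ whenever $f\ge 0$,
\item $u(f+a)=u(f)+a$ for $f\in C_b(X)$ and $a\in\Rr$.
\end{enumerate}
It is called coherent if it is also positively homogeneous. It has the
Fatou property if $u(f_n)\downarrow u(f)$ whenever $f_n,f\in C_b(X)$ and
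$f_n\downarrow f$. Its acceptability set is $\Ac=\{f\mid u(f)\ge 0\}$.
\end{definition}

\begin{remark}{\rm
Such a function is nondecreasing. Indeed, for $h\ge 0$ the concave
function $t\mapsto u(f+th)$ is bounded below by $-\Vert f\Vert$ on
$[0,\infty)$, so it cannot decrease.
}\end{remark}

Our purpose is to reprove the main result of Delbaen \cite{D1}.

\begin{theorem}\label{main}
If $u$ is coherent and has the Fatou property, there is a convex,
weak$^*$ closed set $\Sc_0\subset\Pc(X)$ such that
$$
\Ac=\{f\mid \mu(f)\ge 0\text{ for all }\mu\in\Sc_0\},\qquad
u(f)=\inf\{\mu(f)\mid\mu\in\Sc_0\}.
$$
\end{theorem}

The obstacle is that a linear functional supporting $u$ at $f$ need not
be sigma additive. For $X=\Rr$, $u(g)=\inf g$ and $f=\arctan$, none of
them is. We therefore replace $u$ by a larger concave function $v$, whose
value at $f$ is almost the same and whose supporting functionals at $f$
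are all sigma additive. The proof needs no compactification, no category
argument, no compactness of sets of measures and no topology on $C_b(X)$.
It quotes only the following two textbook theorems.

\smallskip
\noindent{\it Hahn--Banach} \cite[Theorem III.5]{RS}. If $p$ is a real
valued convex function on a real vector space and $p(0)=0$, there is a
linear functional $\mu$ with $\mu\le p$.

\smallskip
\noindent{\it Daniell--Stone} \cite[Theorem 7.8.1]{Bog}. Let $\mu$ be a
positive linear functional on $C_b(X)$ such that $g_n\downarrow 0$ implies
$\mu(g_n)\to 0$. Then $\mu$ is the integral with respect to a finite sigma
additive measure on the sigma algebra generated by $C_b(X)$. As $X$ is
metrisable, this is the Borel sigma algebra.

\smallskip
Section 2 contains a variant of Dini's lemma, and Section 3 proves
Theorem \ref{main}. The concave case of \cite{D1} follows in Section 4.
In Section 5 we drop the monetary property and recover the representation
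theorem of \cite{D2}.

The two proofs in \cite{D1}, and the one in \cite{D2}, embed $X$ as a
$G_\delta$ in a compact space and represent $u$ by measures on that space.
A separation argument and Baire's theorem then show that the representing
measures carried by $X$ are dense. Nendel \cite{N} works on $X$ itself.
He constructs a doubly indexed family of finite sets and cut-off
functions, and from it a sequence of compact sets, in order to prove
semicontinuity for the mixed topology. The representation then follows
from convex duality in that topology and the Daniell--Stone theorem. His
semicontinuity theorem holds without concavity and in that respect goes
beyond what is proved here.

We borrow several ideas. Choosing one finite set at each scale is Ulam's
argument for tightness, see \cite[Theorem 7.1.4]{Dud}, and Nendel already
combined it with the Fatou property. Adding to $f$ a large multiple of a
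function that decreases to zero is a device of \cite{D1}. Applying
Daniell--Stone to a supporting functional is the usual method when $u$ is
continuous along \emph{increasing} sequences, see Cheridito, Kupper and
Tangpi \cite{CKT}. Our contribution is the passage from $u$ to $v$ which,
together with Lemma \ref{dini}, makes that method work under the Fatou
property alone.

\section{A topological lemma}

This is the only place where completeness is used. The argument is the one
behind Kuratowski's form of the Cantor intersection theorem \cite{Kur}.

\begin{lemma}\label{dini}
Let $F_1,F_2,\ldots$ be nonempty finite subsets of $X$, and define
$V_n\in C_b(X)$ by
\begin{equation}\label{V}
V_n(x)=\sum_{k=1}^n k\,\dist(x,F_k).
\end{equation}
If $g_n\downarrow 0$ in $C_b(X)$, then $g_n\le 1+V_n$ for some $n$.
\end{lemma}

\noindent{\bf Proof } Otherwise, for each $n$ there is a point $y_n$ with
$g_n(y_n)>1+V_n(y_n)$. For $n\ge k$ we then have
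$$
k\,\dist(y_n,F_k)\le V_n(y_n)<\Vert g_1\Vert .
$$
So, for every $k$, all but finitely many of the $y_n$ lie within
$\Vert g_1\Vert/k$ of the finite set $F_k$. The sequence $(y_n)_n$ is
therefore totally bounded, and a subsequence converges to some $y\in X$.
For $n\ge j$ we have $g_j(y_n)\ge g_n(y_n)>1$. Hence $g_j(y)\ge 1$ for
every $j$, which contradicts $g_j\downarrow 0$.\qed

\section{Coherent monetary utility functions}

The construction of the measure does not use homogeneity, so we state it
for concave $u$.

\begin{proposition}\label{support}
Let $u$ be a concave monetary utility function with the Fatou property,
let $f\in C_b(X)$ and let $a>u(f)$. There is $\mu\in\Pc(X)$ such that
\begin{equation}\label{affine}
u(g)\le a+\mu(g-f)\quad\text{for all }g\in C_b(X).
\end{equation}
\end{proposition}

\noindent{\bf Proof } Let $(x_i)_i$ be dense in $X$, so that
$\dist(\cdot,\{x_1,\ldots,x_m\})\downarrow 0$ as $m\to\infty$. We choose
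the sets in \eqref{V} inductively, starting from $V_0=0$. If
$u(f+V_{n-1})<a$, the Fatou property shows that $F_n=\{x_1,\ldots,x_m\}$,
with $m$ large, gives $u(f+V_n)<a$. Thus this inequality holds for every
$n$. Put
$$
v(g)=\lim_n u(g+V_n).
$$
The limit is nondecreasing, and it is finite because
$u(g+V_n)\le a+\Vert g-f\Vert$. The function $v$ inherits concavity,
monotonicity and property (3) from $u$, and it satisfies $v\ge u$ and
$v(f)\le a$. By the Hahn--Banach theorem there is a linear functional
$\mu$ on $C_b(X)$ with
\begin{equation}\label{HB}
\mu(g)\le v(f)-v(f-g)\quad\text{for all }g\in C_b(X).
\end{equation}
Writing $f-g$ in place of $g$ gives $\mu(f-g)\le a-u(g)$, which is
\eqref{affine}.

It remains to see that $\mu\in\Pc(X)$. The right side of \eqref{HB} is at
most $\sup g$. Applied to $g$ and $-g$, this yields
$\inf g\le\mu(g)\le\sup g$, so $\mu$ is positive and $\mu(1)=1$. Now let
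$g_n\downarrow 0$ and $t>0$. Lemma \ref{dini} provides an $n$ with
$tg_n\le 1+V_n$, and for this $n$, by \eqref{HB},
$$
t\,\mu(g_n)\le a-u(f-tg_n+V_n)\le a-u(f-1).
$$
Since $t$ is arbitrary, the nonnegative nonincreasing sequence $\mu(g_n)$
tends to $0$. The Daniell--Stone theorem finishes the proof.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main} } The set
$$
\Sc_0=\{\mu\in\Pc(X)\mid \mu(g)\ge u(g)\text{ for all }g\in C_b(X)\}
$$
is convex and weak$^*$ closed in $\Pc(X)$. Given $f$ and $a>u(f)$, take
$\mu$ as in Proposition \ref{support}. Apply \eqref{affine} to $tg$, divide
by $t$ and let $t\to\infty$. By homogeneity this gives $\mu\in\Sc_0$.
Taking $g=0$ in \eqref{affine} gives $\mu(f)\le a$. Hence
$\inf\{\mu(f)\mid\mu\in\Sc_0\}\le u(f)$, and the reverse inequality holds
by the definition of $\Sc_0$. The formula for $\Ac=\{f\mid u(f)\ge 0\}$
follows.\qed

\section{Extension to concave monetary utility functions}

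For $\mu\in\Pc(X)$ the conjugate function is\footnote{The two suprema
agree because $g-u(g)\in\Ac$ for every $g$. In \cite{D1} only functions
that extend to a metrisable compactification of $X$ enter the supremum.
This defines the same function on $\Pc(X)$, see \cite[Section 2]{D2}.}
$$
c(\mu)=\sup\{u(g)-\mu(g)\mid g\in C_b(X)\}=\sup\{\mu(-g)\mid g\in\Ac\}.
$$
It takes values in $[0,+\infty]$. As a supremum of continuous affine
functions, it is convex and weak$^*$ lower semicontinuous.

\begin{theorem}\label{concave}
If $u$ is a concave monetary utility function with the Fatou property,
then for all $f\in C_b(X)$
$$
u(f)=\inf\{\mu(f)+c(\mu)\mid\mu\in\Pc(X)\}.
$$
\end{theorem}

\noindent{\bf Proof } The definition of $c$ gives $u(f)\le\mu(f)+c(\mu)$
for every $\mu$. Inequality \eqref{affine} says precisely that
$\mu(f)+c(\mu)\le a$, and $a>u(f)$ is arbitrary.\qed

\section{Extension to nondecreasing concave functions}

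Let $\Mc_+(X)$ be the set of finite nonnegative Borel measures on $X$.
After the change of sign $f\mapsto -u(-f)$, the next statement is the
representation theorem of \cite{D2}.

\begin{theorem}
Let $u\colon C_b(X)\to\Rr$ be concave and nondecreasing, with the Fatou
property. For $\mu\in\Mc_+(X)$ put
$c(\mu)=\sup\{u(g)-\mu(g)\mid g\in C_b(X)\}$. Then for all $f\in C_b(X)$
$$
u(f)=\inf\{\mu(f)+c(\mu)\mid\mu\in\Mc_+(X)\}.
$$
\end{theorem}

\noindent{\bf Proof } In the proof of Proposition \ref{support}, property
(3) served only to show that $v$ is finite and that $\mu$ is positive with
$\mu(1)=1$. Finiteness also follows from concavity and monotonicity:
$$
u(g+V_n)\le 2u(f+V_n)-u(2f-g+V_n)\le 2a-u(2f-g).
$$
Positivity follows from \eqref{HB}, whose right side is at most $0$ when
$g\le 0$. The rest of that proof is unchanged and gives $\mu\in\Mc_+(X)$
satisfying \eqref{affine}. We conclude as in Theorem \ref{concave}.\qed

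\end{document}
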